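# Existence and Stability of Traveling Waves in a Chain of Periodically Forced Phase Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of periodically forced phase oscillators, with coupling strength $k$ and phase lag $\mu$, has been used to model the moving lines seen in electrically induced phosphenes. Its traveling waves have so far been obtained numerically. We prove that they exist in explicit, unbounded parameter regions. The construction needs neither a comparison principle nor a small parameter, and it covers the previously computed case $k=2.25$, $\mu=0.5$. For $k\cos^3\mu>4$ we show that the chain has either a standing front or an exponentially stable traveling wave, and never both. We also find stable waves near $\mu=\pi$. In two dimensions we prove that planar fronts heal, and that radial fronts collapse or, if large and oppositely oriented, expand.

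## I. Introduction

Phosphenes are sensations of light that arise without light, for instance when a current passes through the eye. Carpenter [1] found that an alternating current can produce visible lines that drift and merge. Drover and Ermentrout [2] interpreted these lines as boundaries between cells locked to even and to odd cycles of the stimulus. Parks, Ermentrout and Rubin [3] derived a phase model for such a network and analyzed its standing fronts. Duanmu, Whitaker, Kevrekidis, Vainchtein and Rubin [4] then computed its traveling waves and found them to be stable in large parameter regions. They also found that the waves appear where the standing fronts disappear, and in two dimensions they observed planar fronts healing and circular fronts collapsing. These findings are numerical, and we know of no proof of them.

The general theory of bistable lattice waves does not apply directly. The global results [5–8] require a coupling that increases with the states of the neighbors, which a sinusoid does not. The closest results without this assumption [9, 10] perturb from a continuum equation or from an order-preserving lattice. The general stability criterion of [11] requires spectral information that has not been established for this model.

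Here we prove the following.

- A traveling wave exists for a class of couplings that obey a sign condition in place of monotonicity (Theorem 1). For the phosphene model this gives a wave whenever $0<\mu\le 1/2$ and $k\sin\mu\ge1$ (Theorem 2).
- If $k\cos^3\mu>4$, monotone standing and traveling fronts of moderate slope are mutually exclusive, and one of them exists. The traveling wave is unique in this class and exponentially stable, with an explicit basin of attraction. It occurs whenever $k\sin\mu\ge1$ (Theorem 3).
- There are stable waves near $\mu=\pi$, where the uniform states are unstable (Corollary 4).
- The behavior of planar and radial fronts is described in Theorem 5.

Section II introduces the model and some tools. Section III treats existence, stability and two-dimensional dynamics in turn. Section IV states what remains open.

## II. The lattice model and its traveling waves

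On $\mathbb Z^d$, $d=1,2$, the real-valued phases satisfy

$$\dot\theta_x=F_x(\theta):=k\sum_{|y-x|=1}H(\theta_y-\theta_x)+f(\theta_x),\qquad k>0. \tag{1}$$

Except in Theorem 1, we take, as in [3, 4],

$$H(w)=\sin(w+\mu)-\sin\mu,\qquad f(\theta)=-\sin2\theta .$$

Put $D=k\cos\mu$ and $\gamma=k\sin\mu$, so that $kH(w)=D\sin w-\gamma(1-\cos w)$. For the chain ($d=1$), write $w_j=\theta_{j+1}-\theta_j$, $A(w)=kH(w)$ and $B(w)=-kH(-w)$. Then

$$F_j=A(w_j)-B(w_{j-1})+f(\theta_j).$$

A *standing front* is an equilibrium tending to $0$ as $j\to-\infty$ and to $\pi$ as $j\to\infty$. A *traveling wave* is a solution $\theta_j(t)=\phi(j-ct)$ with $c\ne0$ and the same limits. With $w(z)=\phi(z+1)-\phi(z)$, its profile satisfies

$$-c\phi'(z)=A(w(z))-B(w(z-1))+f(\phi(z)). \tag{2}$$

The substitution $\theta_j\mapsto\pi-\theta_{-j}$ reverses the signs of $\mu$ and $c$ [4]. We assume $0\le\mu<\pi/2$ except in Corollary 4.

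We use two standard principles.

**(M)** Let $u$ be bounded and satisfy $\dot u_x\ge\sum_{|y-x|=1}a_{xy}u_y+b_xu_x$, with bounded coefficients and $a_{xy}\ge0$. Then $u(0)\ge0$ implies $u(t)\ge0$. If moreover $\inf a_{xy}>0$, then $u_x(1)\ge c_Lu_y(0)$ for $|x-y|\le L$, with $c_L>0$.

**(T)** Let $\mathcal S$ be a set of configurations that is shift-invariant, forward invariant and compact in the product topology. Let $u$ range over the translates of finitely many affine functions of finitely many phases, and let $\mathcal S'\subset\mathcal S$ be the set where all $u\le0$. If on $\mathcal S'$ the equality $u=0$ implies $\dot u<0$, then $\mathcal S'$ is forward invariant.

To see (T), note that compactness gives $\delta>0$ such that $u\ge-\delta$ implies $\dot u\le-\delta$ on $\mathcal S'$. Since $\dot u$ and $\ddot u$ are bounded, the constraints persist for a fixed time, and the argument can be repeated.

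Propagation will be forced by an explicit family of supersolutions. Let

$$g(y)=2\arctan e^y,\qquad \mathcal P=\Big\{p\in\mathbb R^d:\ D\sum_i(\cosh p_i-1)=1\Big\}.$$

**Lemma 1.** *For $p\in\mathcal P$ and $s\in\mathbb R$, neighboring values of $g(p\cdot x+s)$ differ by at most $\bar w$, where $\tan^2(\bar w/2)=1/(2D)$. If $\gamma\ge1$, there are $\delta\in(0,\pi/2)$ and $\eta>0$ such that every configuration $\psi_x=\delta+g(p\cdot x+s)$ satisfies $F_x(\psi)\le-\eta$.*

*Proof.* Put $y=p\cdot x+s$, $\chi_i=\cosh p_i$ and $v_\pm=g(y\pm p_i)-g(y)$. From $\sin g=\operatorname{sech}y$ and $\cos g=-\tanh y$ we get

$$\sin v_\pm=\frac{\sinh(y\pm p_i)-\sinh y}{\cosh y\cosh(y\pm p_i)},\qquad 1-\cos v_\pm=\frac{\chi_i-1}{\cosh y\cosh(y\pm p_i)}.$$

The denominator is at least $(1+\chi_i)/2$, and $\chi_i-1\le1/D$. This gives the first claim.

Summing over the neighbors and using $\sum_iD(\chi_i-1)=1$ gives

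$$F_x(g)=-2\sin^2g\sum_iD(\chi_i-1)\,\frac{(\chi_i^2-1)\sin g\cos g+\chi_i\tan\mu}{1+(\chi_i^2-1)\sin^2g}. \tag{3}$$

If $\gamma\ge1$, then $\tan\mu\ge1/D$, and each numerator is at least

$$\frac{\chi_i}{D}-\frac{\chi_i+1}{2D}=\frac{\chi_i-1}{2D}.$$

Hence $F_x(g)\le-\eta_0\sin^2g$, with $\eta_0>0$ independent of $p$ and $s$. Adding $\delta$ to $g$ changes $F_x$ by $-2\sin\delta\cos(2g+\delta)$. For small $\delta$ this term is uniformly negative where $\sin^2g\le1/8$, and it is below $\eta_0/16$ elsewhere. ∎

## III. Existence, stability and dynamics

### A. Traveling waves without a comparison principle

Fix $W>0$ and $\kappa\in(0,1]$ with $W+\kappa\pi>\pi$. Let $\mathcal M$ be the set of nondecreasing sequences in $[0,\pi]$ with

$$\theta_{j+1}\le W+\kappa\theta_j\quad\text{for all }j.$$

In $\mathcal M$ we have $0\le w_j\le W$.

**Theorem 1.** *Let $H$ and $f$ be smooth functions with the following properties.*

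1. *$H(0)=0<H'(0)$, and $wH(w)>0$ for $0<|w|\le W$. The zeros of $f$ in $[0,\pi]$ are $0<\alpha<\pi$. They are simple, and $f<0$ on $(0,\alpha)$.*
2. *If $\theta\in\mathcal M$ and $\theta_1=W+\kappa\theta_0$, then $F_1(\theta)<\kappa F_0(\theta)$.*
3. *There are $\eta>0$ and an increasing $C^1$ function $\psi$, with $\psi'$ bounded and $0<\psi(-\infty)<\pi<\psi(\infty)$, such that $F_0(\theta)\le-\eta$ whenever $\theta\in\mathcal M$, $\theta_j\le\psi(j+z)$ for all $j$, and $\theta_0=\psi(z)$.*

*Then $\mathcal M$ is forward invariant, and the chain has a traveling wave with $c>0$ and $0<\phi(z+1)-\phi(z)\le W$. The profile approaches its limits exponentially.*

We seek a fixed point of the map that advances a front by one site and shifts it back. Fixed-point constructions of lattice waves go back to Zinner [5]. Without order preservation the position of a front need not increase, so we average it in time, as in Schwartzman's construction of cross-sections [12].

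*Proof.* **Step 1: invariance of $\mathcal M$.** Redefine $H$ outside $[-W,W]$ so that it is Lipschitz and $H(w)/w$ lies between positive constants. Redefine $f$ outside $[0,\pi]$ so that it is Lipschitz. Nothing changes on $\mathcal M$. We have

$$\dot w_j=A(w_{j+1})+B(w_{j-1})-A(w_j)-B(w_j)+f(\theta_{j+1})-f(\theta_j). \tag{4}$$

Writing $H(w)=(H(w)/w)\,w$, we see that (M) applies to $\theta$, to $\pi-\theta$ and to $w$. Thus nondecreasing sequences in $[0,\pi]$ remain so. Hypothesis 2 and (T) now show that $\mathcal M$ is forward invariant. Denote the flow by $T_t$.

**Step 2: fronts do not flatten.** The function $q(x)=f(x)/(x-\alpha)$ is smooth, is positive on $(0,\pi)$, and has simple zeros at $0$ and $\pi$. Let $P$ be the time-$\epsilon$ map of $\dot x=q(x)$. Then $P'(x)=q(Px)/q(x)$. Define

$$G(x)=A(Px-x)-B(x-P^{-1}x)+f(x),\qquad V=G/q.$$

Since $G$ vanishes at $0$ and $\pi$, the function $V$ is smooth in $(x,\epsilon)$ up to both endpoints. At $\epsilon=0$ it equals $x-\alpha$. Fix $\epsilon>0$ so small that:

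- $V$ is increasing;
- $Px\le W+\kappa x$ on $[0,\pi]$;
- $A(w)-A(r)$ and $B(w)-B(r)$ have the sign of $w-r$ whenever $0\le w\le W$ and $0\le r\le\max_x(Px-x)$.

The last condition can be met because $A$ and $B$ increase near $0$ and are positive on $(0,W]$.

For a solution in $\mathcal M$, put $u_j=\theta_{j+1}-P\theta_j$. Then $\dot u_j=F_{j+1}-P'(\theta_j)F_j$. In this expression replace $w_{j+1}$ by $P\theta_{j+1}-\theta_{j+1}$, and $w_{j-1}$ by $\theta_j-P^{-1}\theta_j$. By the last condition, the original expression equals the new one plus $a_ju_{j+1}+b_ju_{j-1}$, with bounded $a_j,b_j\ge0$.

Next replace $\theta_{j+1}$ by $P\theta_j$, at the cost of a bounded multiple of $u_j$. What remains is

$$G(P\theta_j)-P'(\theta_j)G(\theta_j)=q(P\theta_j)\,[V(P\theta_j)-V(\theta_j)]\ge0.$$

By (M), the set

$$K=\{\theta\in\mathcal M:\ \theta\text{ is nonconstant and }\theta_{j+1}\ge P\theta_j\text{ for all }j\}$$

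is forward invariant. Here nonconstancy persists by backward uniqueness.

Let $m(\theta)$ be the first index with $\theta_m\ge\pi/2$. Iterating $P$ and $P^{-1}$ gives, uniformly on $K$,

$$|\theta_j-\pi\mathbf 1_{j\ge m}|\le Ce^{-\lambda|j-m|},\qquad\lambda>0. \tag{5}$$

**Step 3: an increasing position.** Let $(S\theta)_j=\theta_{j-1}$, and define

$$X(\theta)=\sum_j(\mathbf 1_{j\ge0}-\theta_j/\pi).$$

By (5), $X$ is continuous on $K$ in the uniform norm, and both $X-m$ and $\frac{d}{dt}X(T_t\theta)$ are bounded. Also $X(S\theta)=X(\theta)+1$.

By (5) there is $L$ such that $\theta_j<\psi(j-m(\theta)+L)$ for all $j$ and all $\theta\in K$. Choose $c_0>0$ with $c_0\sup\psi'<\eta$. We claim that

$$(T_t\theta)_j<\psi(j-m(\theta)+L-c_0t)\quad\text{for all }t\ge0.$$

On a bounded time interval, equality is possible at only finitely many sites. At a first contact we would have $\dot\theta_j\ge-c_0\psi'>-\eta$, contrary to hypothesis 3. This proves the claim.

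Since $\psi(-\infty)<\pi$, the claim and (5) give $X(T_t\theta)\ge X(\theta)+c_0t-C_1$, with $C_1>0$ uniform on $K$. Set $t_0=2C_1/c_0$ and

$$Y(\theta)=\frac1{t_0}\int_0^{t_0}X(T_t\theta)\,dt .$$

Then $Y$ is continuous, $Y-m$ is bounded, and $Y(S\theta)=Y(\theta)+1$. Moreover,

$$\frac d{dt}Y(T_t\theta)=\frac{X(T_{t+t_0}\theta)-X(T_t\theta)}{t_0}\ge\frac{c_0}2 .$$

**Step 4: the fixed point.** The time $\tau(\theta)=\min\{t\ge0:Y(T_t\theta)\ge1\}$ is therefore continuous on $K$. So is the map $\Pi\theta=S^{-1}T_{\tau(\theta)}\theta$, which satisfies

$$Y(\Pi\theta)=\max\{0,\,Y(\theta)-1\}. \tag{6}$$

Choose $N$ so that, on $K$, $Y\ge0$ implies $\theta_{-N}\le\pi/2$ and $Y\le0$ implies $\theta_N\ge\pi/2$. The set

$$\mathcal C=\{\theta\in\mathcal M:\ \theta_{-N}\le\pi/2\le\theta_N\}$$

is nonempty, convex and compact in the product topology. On $K\cap\mathcal C$ this topology agrees with the uniform one, by (5).

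The map $\Pi$ preserves $K\cap\mathcal C$. Indeed, if $Y(\theta)\le1$, then $Y(\Pi\theta)=0$. Otherwise $Y(\Pi\theta)>0$ and $(\Pi\theta)_N=\theta_{N+1}\ge\pi/2$.

For $\theta\in\mathcal C$, define $\rho=\rho(\theta)$ by $\rho_{-N}=\theta_{-N}$ and

$$\rho_{j+1}=\max\{\theta_{j+1},P\rho_j\}\quad(j\ge-N),\qquad \rho_{j-1}=\min\{\theta_{j-1},P^{-1}\rho_j\}\quad(j\le-N).$$

On each bond, either $\rho_{j+1}=P\rho_j$, or $\rho_{j+1}\le\theta_{j+1}$ and $\rho_j\ge\theta_j$. In both cases $P\rho_j\le\rho_{j+1}\le W+\kappa\rho_j$. Also $\rho_{-N}\le\pi/2\le\rho_N$. Thus $\rho$ is a continuous retraction of $\mathcal C$ onto $K\cap\mathcal C$.

By the Schauder–Tychonoff theorem, $\Pi\circ\rho$ has a fixed point $\theta$. It lies in $K\cap\mathcal C$, so $\Pi\theta=\theta$. Equation (6) forces $Y(\theta)=0$. Hence $\tau>0$ and $T_\tau\theta=S\theta$.

This relation extends the solution to all times, and $\phi(z)=\theta_0(-\tau z)$ is a traveling wave with $c=1/\tau$. Its tails are controlled by (5). If some $w_j$ vanished, it would be at a minimum in time, and (4) would give $w_{j\pm1}=0$. The sequence would then be constant, which is impossible. ∎

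We now return to the sinusoidal model.

**Theorem 2.** *If $0<\mu\le1/2$ and $k\sin\mu\ge1$, the chain has a traveling wave with $c>0$ and $0<\phi(z+1)-\phi(z)<\pi-2\mu$.*

This includes the first example of [4], $(\mu,k)=(0.5,2.25)$, for which $k\sin\mu>1.07$. The allowed phase differences extend to twice the value $\pi/2-\mu$ at which $H'$ changes sign.

*Proof.* If $\tan\mu<1/8$, then $k\cos^3\mu\ge\cos^2\mu/\tan\mu>4$. The result then follows from Theorem 3 below, whose proof is independent.

Assume $\tan\mu\ge1/8$ and take $\kappa=1/2$. The Appendix verifies hypothesis 2 for $W=\pi-2\mu$. By compactness it also holds for a slightly smaller $W$, which we fix. Hypothesis 1 then follows from $H(w)=2\sin(w/2)\cos(w/2+\mu)$.

For hypothesis 3, take $\psi(z)=\delta+g(pz)$ from Lemma 1, with $p>0$. Since $D\ge\cot\mu$,

$$\tan^2\frac{\bar w}2\le\frac{\tan\mu}2<0.28<\frac{1-\sin\mu}{1+\sin\mu},\qquad \frac{\tan\mu}2\le4\tan^2\mu\le\tan^22\mu .$$

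Thus $\bar w<\pi/2-\mu$ and $\bar w\le4\mu$.

At a contact point, let $v_0$ and $v_{-1}$ be the corresponding increments of $\psi$. Then $0\le w_0\le v_0\le\bar w$, so $A(w_0)\le A(v_0)$. Also $w_{-1}\ge v_{-1}$ and $w_{-1}+v_{-1}\le\pi+2\mu$, so

$$B(w_{-1})-B(v_{-1})=2k\sin\frac{w_{-1}-v_{-1}}2\,\cos\Big(\frac{w_{-1}+v_{-1}}2-\mu\Big)\ge0 .$$

Therefore $F_0(\theta)\le F_0(\psi)\le-\eta$, and Theorem 1 applies. ∎

### B. Stability and depinning in the chain

Throughout this subsection and the next, assume

$$k\cos^3\mu>4,\qquad\text{and put}\quad b_*=\sqrt{\cos^2\mu-4/D}. \tag{7}$$

Initial data are *admissible* if their values lie in $[0,\pi]$ and the supremum of their absolute neighbor differences is less than $b_*$. A standing front or traveling wave is *mild* if its profile is nondecreasing and the supremum of its neighbor differences is less than $\pi/2-\mu$.

**Theorem 3.** *Assume (7).*

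**(a)** *The chain has either a mild standing front or a mild traveling wave, but not both.*

**(b)** *The wave occurs if $k\sin\mu\ge1$, and does not occur if $\mu=0$. If it occurs, it persists as $\gamma$ increases at fixed $D$ within (7).*

**(c)** *The mild wave is unique up to translation, and it has $c>0$ and $\phi'>0$. There are $C,\lambda>0$ such that, whenever $\delta=\sup_j|\theta_j(0)-\phi(j)|$ is sufficiently small,*

$$\sup_j|\theta_j(t)-\phi(j-ct+\xi)|\le C\delta e^{-\lambda t}\quad\text{for some }|\xi|\le C\delta .$$

**(d)** *When the wave occurs, every solution with admissible data satisfying*

$$\limsup_{j\to-\infty}\theta_j(0)<\pi/2<\liminf_{j\to\infty}\theta_j(0)$$

*converges to a translate of it, uniformly in $j$ and exponentially in $t$.*

For $0<W<\pi/2-\mu$, the *truncated system* is obtained by changing $H$ outside $[-W,W]$ so that it is smooth and $H'$ lies between positive constants. By (M), this system obeys the comparison principle and preserves $[0,\pi]$. We may take $W$ as close to $\pi/2-\mu$ as needed.

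The main point is that admissible solutions never reach the truncation. We prove this by a lattice version of the modulus-of-continuity method [13]. The even part of $H$ cancels exactly in the argument.

**Lemma 2.** *Let $0<b<b_*$. Choose $\beta_1\in(0,\pi/2-\mu)$ and $0<D'<D$ with $\sin^2\beta_1-4/D'\ge b^2$, and take $W>\beta_1$. There are numbers $\Omega_1=\beta_1<\Omega_2<\dots<\Omega_N$, with $\Omega_N\ge\pi$, such that the constraints*

$$0\le\theta_x\le\pi,\qquad\theta_{x+ne}-\theta_x\le\Omega_n\quad(|e|=1,\ 1\le n\le N) \tag{8}$$

*are forward invariant. They hold for all data in $[0,\pi]$ whose neighbor differences are at most $b$.*

*Proof.* Put $\Omega_0=0$, $\Omega_n=\beta_1+\dots+\beta_n$ and $s_n=\sin\beta_n$. While $\Omega_n<\pi$, define

$$s_{n+1}=s_n-\frac{\sin\Omega_n}{D'}.$$

Suppose $\beta_1,\dots,\beta_n\in(0,\pi/2)$ have been constructed and $\Omega_n<\pi$. Using $s_i\le\beta_i$ and the concavity of sine on $[0,\pi]$,

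$$D'(s_1^2-s_n^2)+s_n\sin\Omega_n\le\sum_{i=1}^n\beta_i(\sin\Omega_{i-1}+\sin\Omega_i)\le2\int_0^\pi\sin u\,du=4 .$$

This says $s_ns_{n+1}\ge s_1^2-4/D'\ge b^2$. Hence $s_{n+1}>0$ and $\beta_n\ge s_n\ge b$. The construction therefore reaches a first $N$ with $\Omega_N\ge\pi$, and $\Omega_n\ge nb$ for $n<N$. The constraint with $n=N$ is automatic, so the last assertion follows.

Suppose (8) holds and $\theta_y-\theta_x=\Omega_n$, where $y=x+ne$ and $n<N$. The constraints for $n\pm1$ give

$$\theta_{y+e}-\theta_y\le\beta_{n+1},\quad\theta_{y-e}-\theta_y\le-\beta_n,\quad\theta_{x+e}-\theta_x\ge\beta_n,\quad\theta_{x-e}-\theta_x\ge-\beta_{n+1}.$$

For a transverse direction $e'$ we have $\theta_{y+e'}-\theta_y\le\theta_{x+e'}-\theta_x$. All these differences lie where $H$ increases. Also $f(\theta_y)-f(\theta_x)\le2\sin\Omega_n$. Consequently,

$$\begin{aligned}\dot\theta_y-\dot\theta_x&\le k[H(\beta_{n+1})+H(-\beta_n)-H(\beta_n)-H(-\beta_{n+1})]+2\sin\Omega_n\\&=2D(s_{n+1}-s_n)+2\sin\Omega_n=-2(D/D'-1)\sin\Omega_n<0.\end{aligned}$$

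Principle (T) gives invariance for the truncated system. Its neighbor differences stay at most $\beta_1$, so the solution also solves (1). ∎

The next lemma adapts the sub- and supersolutions of Fife and McLeod [14] and the squeezing argument of Chen [15]. We include the proof because our coupling is nonlinear. Write $j=x_1$, and say that $\theta$ is *trapped by $(h,\delta)$* at time $t$ if, for some $\xi$,

$$\phi(j-ct+\xi)-\delta\le\theta_x(t)\le\phi(j-ct+\xi+h)+\delta\quad\text{for all }x.$$

**Lemma 3.** *Let $\phi$ be a nondecreasing traveling wave of the truncated chain, and let $0<\delta_0<\pi/2$. Then $\phi'>0$, and there are $\lambda,\sigma>0$ such that, for $0\le\delta\le\delta_0$,*

$$\phi\big(j-ct+\xi\pm\sigma\delta(1-e^{-\lambda t})\big)\pm\delta e^{-\lambda t} \tag{9}$$

*are super- and subsolutions, respectively.*

*Suppose a solution is initially trapped by $(h,\delta)$ with $\delta\le\delta_0$, and is periodic in $x_2$ if $d=2$. Then*

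$$|\theta_x(t)-\phi(j-ct+\xi_\infty)|\le C(h+\delta)e^{-\lambda't},\qquad|\xi_\infty-\xi|\le C(h+\delta).$$

*For a fixed period, the constants $C,\lambda'>0$ are uniform for bounded $h$.*

*Proof.* The function $\phi'(j-ct)\ge0$ solves the linearized equation, so $\phi'>0$ by (M). By (2), $\phi'\to0$ at $\pm\infty$.

With $s=\delta e^{-\lambda t}$, the residual $\dot\theta-F(\theta)$ of (9) is

$$\pm s\Big[\sigma\lambda\phi'-\lambda-\frac{f(\phi\pm s)-f(\phi)}{\pm s}\Big].$$

The quotient equals $-2\cos(2\phi\pm s)\sin s/s$. For small $\lambda$ it is at most $-\lambda$ when $\phi$ is near $0$ or $\pi$. Elsewhere $\phi'$ is bounded below, so a large $\sigma$ makes the bracket nonnegative. Thus, after time $t$, a trap $(h,\delta)$ becomes $(h+2\sigma\delta,\ \delta e^{-\lambda t})$.

After waiting a fixed time we may assume $\delta\le\delta_0/2$. Let $h_0$ bound $E=h+8\sigma\delta$, and reset the time to $0$. There is $a>0$ with $\phi(z+h)-\phi(z)\ge2ah$ for $0\le z\le1$ and $0\le h\le h_0$.

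Choose a site with first coordinate $j_0$ satisfying $j_0+\xi\in[0,1)$. At this site, $\theta$ exceeds $\phi(j_0+\xi)$ by at least $ah$, or falls below $\phi(j_0+\xi+h)$ by at least $ah$. We treat the first case. The second is the same with the two bounds exchanged.

Put $z=j-c+\xi$. Choose $L$ so that $\phi'\le1/(4\sigma)$ within distance $h_0+\sigma\delta_0$ of $z$ whenever $|j-j_0|>L$. By (M) and periodicity, $\theta(1)$ exceeds the subsolution (9) by at least $a'h$ for $|j-j_0|\le L$, where $a'>0$.

Choose $\epsilon\in(0,1)$ with $\epsilon\sup\phi'\le a'$ and $\epsilon h_0\le2\sigma\delta_0$. Both inside and outside this window,

$$\theta_x(1)\ge\phi(z-\sigma\delta+\epsilon h)-\delta-\frac{\epsilon h}{4\sigma}.$$

So $\theta(1)$ is trapped by $\big((1-\epsilon)h+2\sigma\delta,\ \delta+\epsilon h/(4\sigma)\big)$. After a further time $t_1$ with $e^{-\lambda t_1}=1/8$, it is trapped by

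$$h'=(1-\epsilon/2)h+4\sigma\delta,\qquad\delta'=\frac18\Big(\delta+\frac{\epsilon h}{4\sigma}\Big).$$

Then $\delta'\le\delta_0/2$ and $h'+8\sigma\delta'\le(1-\epsilon/4)E$, while $\xi$ has moved by $O(E)$. Iteration proves the estimates. ∎

*Proof of Theorem 3.* We use the following case of Mallet-Paret's theorem [6, Theorem 2.1]. For smooth $H$ with $H(0)=0$ and $H'>0$, and for $f$ bistable on $[0,\pi]$ with simple zeros, equation (2) has a nondecreasing solution from $0$ to $\pi$ for some real $c$. Apply it to the truncated system of Lemma 2.

Suppose $c\ne0$. Any data in $[0,\pi]$ with the limiting behavior in (d) are trapped by some $(h,\delta)$ with $\delta<\pi/2$. Choose such data satisfying (8). By Lemma 3 the solution converges to a translate of $\phi$. By Lemma 2, therefore, $\phi(z+1)-\phi(z)\le\beta_1$. Thus $\phi$ is a mild wave of (1).

Suppose instead that $c=0$. We obtain a nondecreasing standing front $\theta^*$ of the truncated system. Take an integer $M\ge\pi/b$, and consider the nondecreasing sequences satisfying (8) and $\theta^*_{j-M}\le\theta_j\le\theta^*_j$. This set is convex, compact and forward invariant. It contains $M^{-1}\sum_{i=0}^{M-1}\theta^*_{j-i}$. By Schauder's theorem, each time-$t$ map has a fixed point in it. A limit of these fixed points as $t\to0$ is a mild standing front of (1).

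Now let $\phi$ be any mild wave. Given another mild wave or a mild standing front, choose a truncation that leaves both unchanged. By Lemma 3, the latter solution converges to a translate of $\phi$. This proves (a) and uniqueness.

Lemmas 2 and 3 also give (d). For (c), apply Lemma 3 with $h=0$. When $\delta$ is small, the neighbor differences remain below $W$, so the truncated solution solves (1).

Multiplying (2) by $\phi'$ and integrating gives

$$c\int(\phi')^2\,dz=\gamma\int\phi'(z)\,[2-\cos w(z)-\cos w(z-1)]\,dz .$$

Hence $c>0$, and there is no mild wave when $\mu=0$.

It remains to finish (b). Condition (7) gives

$$\frac1{2D}<\frac{\cos^2\mu}{8}<\frac{1-\sin\mu}{1+\sin\mu},$$

so $\bar w<\pi/2-\mu$. If $\gamma\ge1$, Lemma 1 shows that $\delta+g(pj+s-c_0t)$, with $p>0$, is a supersolution for small $c_0>0$. A mild standing front would lie below it for large $s$. Letting $t\to\infty$ would put the front below $\delta$, which is impossible. By (a), the wave exists.

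Finally, let $\gamma_1<\gamma_2$ correspond to the same $D$, and suppose the wave exists at $\gamma_1$. The constants of Lemma 2 chosen for $\gamma_2$ also work for $\gamma_1$. Thus the wave has increments at most $\beta_1<\pi/2-\mu_2$. Since $F$ is nonincreasing in $\gamma$, its supersolution (9) is also a supersolution at $\gamma_2$. It tends to $0$ at every site, which again excludes a mild standing front. ∎

Near $\mu=\pi$, the uniform states are unstable for large $k$ [4]. Stable waves nevertheless exist between antiphase patterns. The even–odd change of variables used here is familiar from lattices with negative diffusion [16].

**Corollary 4.** *Let $\mu=\pi-\nu$, where $0<\nu<\pi/2$, $k\cos^3\nu>4$ and $1/8\le k\sin\nu<1/4$. Put $u_0=\frac12\arcsin(4k\sin\nu)$. The chain has a solution*

$$\theta_j(t)=\pi j-\phi(j-ct),\qquad c\ne0,$$

*with $\phi$ increasing from $u_0$ to $u_0+\pi$. It is exponentially stable in the sense of Theorem 3(c).*

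*Proof.* Substituting $\theta_j=\pi j-u_j$ gives (1) with phase lag $\nu$ and forcing $r-\sin2u$, where $r=4k\sin\nu\in[1/2,1)$. This forcing is bistable on $[u_0,u_0+\pi]$. The added constant cancels in the proofs of Lemmas 2 and 3, and Lemma 3 holds with a small $\delta_0$. The proofs of the alternative and of local stability therefore carry over.

To exclude a standing front, use (3) with $d=1$ and $p>0$. Here $D>4$, $\chi<5/4$, $\tan\nu<r/16$ and $2\sin^3g\,|\cos g|<0.65$. Thus

$$F_j(g)+r\ge r-0.65\cdot\frac9{16}-\frac{5r}{32}>0.$$

Hence $g(pj+s+c_0t)$ is a subsolution for small $c_0>0$. It starts below any given front when $s$ is sufficiently negative, and it tends to $\pi$ at every site. A standing front with left limit $u_0<\pi$ is therefore impossible. ∎

### C. Fronts in two dimensions

Write $x=(j,l)\in\mathbb Z^2$. For the lattice Nagumo equation, the stability of planar waves is studied in [17, 18]. For (1), the preceding lemmas give the following.

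**Theorem 5.** *Assume (7), and suppose the mild traveling wave exists.*

**(a)** *The planar wave $\phi(j-ct)$ is Lyapunov stable in $\ell^\infty(\mathbb Z^2)$. The convergence statements in Theorem 3(c,d) hold for data periodic in $l$, with the limits in (d) taken uniformly in $l$.*

**(b)** *Admissible data with $\limsup_{|j|\to\infty}\sup_l\theta_{j,l}(0)<\pi/2$ converge uniformly and exponentially to $0$.*

**(c)** *If $k\sin\mu\ge1$, there are $\delta,R,v>0$ such that admissible data with $\theta_x(0)\le\delta$ for $|x|\le R$ satisfy $\sup_{|x|\le vt}\theta_x(t)\to0$.*

By even reflection, (a) also applies to a strip with free edges, as in the healing of a distorted front observed in [4]. Part (b) covers the collapse of a disc of phase $\pi$. Part (c) shows that a large disc of phase $0$ expands instead.

*Proof.* Part (a) follows from Lemmas 2 and 3 as before.

For (b), compare the solution with (9) and with its reflection in $j$. For suitable $\xi$ and $\delta<\pi/2$,

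$$0\le\theta_{j,l}(t)\le\phi(-|j|-ct+\xi)+\delta e^{-\lambda t}.$$

The profile has an exponential left tail: Theorem 3(d) applied to data vanishing far to the left shows this as follows. For small $a>0$ the function $\epsilon e^{a(j-ct)}$ is a supersolution wherever it is small, because $f'(0)=-2$. Such a solution is uniformly small on a half-line $j-ct\le z_0$, so comparison there, followed by $t\to\infty$, gives $\phi(z)\le Ce^{az}$. Since $c>0$, part (b) follows.

For (c), put $\varrho(x)=\max_{p\in\mathcal P}p\cdot x$. The curve $\mathcal P$ is smooth and has positive curvature. Hence $\varrho$ is smooth away from $0$, with $\nabla\varrho\in\mathcal P$ and second derivatives of size $O(1/|x|)$. With $\delta,\eta$ from Lemma 1 and a truncation $W>\bar w$, set

$$\bar\theta_x(t)=\delta+g\big(\varrho(x)-R_0-\eta t/2\big).$$

For $|x|\ge r$, the values at $x$ and its neighbors are within $O(1/r)$ of a configuration in Lemma 1. Thus $F_x(\bar\theta)\le-\eta/2$ there if $r$ is large. For $|x|<r$ and large $R_0$, the same bound holds because $F_x(\bar\theta)$ is close to $f(\delta)\le-\eta$. Since $0<g'\le1$, the function $\bar\theta$ is a supersolution.

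Initially $\bar\theta$ exceeds $\delta$ everywhere and exceeds $\pi$ outside some disc, so it dominates the stated data for large $R$. Consider translates of the solution by $(x_n,t_n)$, where $t_n\to\infty$ and $\varrho(x_n)\le\eta t_n/4$. Every limit is an entire solution with values in $[0,\delta]$. It vanishes by comparison with $\dot u=f(u)$. This proves (c). ∎

## IV. Conclusions and open problems

For every $0<|\mu|<\pi/2$, the chain has an exponentially stable traveling wave once

$$k>4/\cos^3\mu\quad\text{and}\quad k\ge1/|\sin\mu|.$$

Under the first condition alone, the disappearance of mild standing fronts is exactly the onset of mild traveling waves. For $0<|\mu|\le1/2$, the second condition alone gives existence. These results turn the principal numerical findings of [4] into theorems on explicit parameter ranges.

They do not cover the whole region explored there. At $\mu=0.5$ we prove existence for $k=2.25$, but not stability, and we do not reach $k=1.5$ or $k=1.1$. Stability outside (7), the precise location of the depinning threshold, and the frontal instability reported beyond $\mu=\pi/2$ remain open.

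## Appendix: the slope inequality

We verify hypothesis 2 of Theorem 1 for $W=\pi-2\mu$, $\kappa=1/2$, $0<\mu\le1/2$ and $k\sin\mu\ge1$.

At contact, write $\theta_0=2t$ and $\theta_1=\pi-2\mu+t$, where $0\le t\le2\mu$. Then

$$w_1\le2\mu-t<\pi/2-\mu,\qquad w_{-1}\le2t<\pi/2+\mu.$$

The functions $A$ and $B$ increase on these respective ranges. Substituting the upper bounds gives

$$F_1-\tfrac12F_0\le-k\Big[2\cos3\mu\sin t+\sin(\mu-\tfrac t2)\cos\tfrac{3t}2+\sin\mu\Big]+\sin(4\mu-2t)+\tfrac12\sin4t.$$

The bracket is positive and $k\ge1/\sin\mu$. The right side is therefore at most $-Q/\sin\mu$, where

$$Q(\mu,t)=2\cos3\mu\sin t+\sin(\mu-\tfrac t2)\cos\tfrac{3t}2-\tfrac12\sin\mu\sin4t .$$

We show that $Q>0$. This is immediate for $t=0$ and for $\pi/4\le t\le2\mu$.

For $0<t<\pi/4$, we have $Q_{\mu\mu}+Q=-16\cos3\mu\sin t\le0$ on $t/2\le\mu\le1/2$. This interval is shorter than $\pi$, so it suffices to check positivity at its endpoints. At the left endpoint,

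$$Q(t/2,t)=2\sin t\,\big[\cos\tfrac{3t}2-\sin\tfrac t2\cos t\cos2t\big]>0,$$

because $\cos(3t/2)>\sin(t/2)$.

At $\mu=1/2$ and $t\le0.4$,

$$Q\ge\sin0.3\cos0.6-\tfrac12\sin0.5>0.243-0.240>0.$$

At $\mu=1/2$ and $0.4\le t\le\pi/4$,

$$\begin{aligned}Q_{tt}&=-2\cos1.5\sin t-\tfrac12\sin(t+0.5)+2\sin(2t-0.5)+8\sin0.5\sin4t\\&>-0.101-0.480+0.591>0.\end{aligned}$$

Thus $Q$ lies above its tangent at $t=0.5$, where $Q>0.030$ and $-0.085<Q_t<0$. It follows that $Q>0.030-0.085\cdot0.286>0$. ∎
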